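\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Bc}{\mathcal{B}_c}
\newcommand{\Bh}{\widehat{\mathcal{B}}_c}
\newcommand{\Bb}{\overline{\mathcal{B}}_c}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\slzh}{\widehat{\mathfrak{sl}}_2}

\begin{document}

\title[The $q$-Onsager algebra at roots of unity]{Root vectors for the $q$-Onsager algebra at roots of unity}
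\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37; 81R50}
\keywords{$q$-Onsager algebra, roots of unity, PBW basis, braid group}

\begin{abstract}
We extend the PBW theorem and the commutation relations of P.~Baseilhac and S.~Kolb for the $q$-Onsager algebra $\Bc$ to every commutative base ring in which $q$, $c$ and $[4]_q!$ are invertible. At roots of unity both results need a correction. The imaginary root vectors no longer commute, and an infinite family of central elements has to be added to the basis. The hypothesis is sharp: over a field with $[2]_q\neq 0=[4]_q!$ the braid group action does not exist and $\Bc$ has exponential growth. We also determine the center of $\Bc$ when $q^2$ has finite order at least five.
\end{abstract}

\maketitle

\section{Introduction}
The Onsager algebra can be described by Onsager's commutation relations between infinitely many basis vectors \cite{Ons}, or by the two relations of L.~Dolan and M.~Grady between two generators \cite{DG}. Its quantum analog $\Bc$ is defined by deforming the second description. It is the algebra with generators $B_0,B_1$ and relations
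\begin{equation}\label{eq:qDG}
B_i^3B_j-[3]_qB_i^2B_jB_i+[3]_qB_iB_jB_i^2-B_jB_i^3=-qc[2]_q^2\,[B_i,B_j]
\end{equation}
for $\{i,j\}=\{0,1\}$, where $[n]_q=q^{n-1}+q^{n-3}+\dots+q^{1-n}$. Over $\Q(q)$ it is a quantum symmetric pair coideal subalgebra of $U_q(\slzh)$, see \cite{Kolb}.

The first description was quantized by P.~Baseilhac and S.~Kolb \cite{BK}, following I.~Damiani's work on $U_q(\slzh)$ \cite{Dam}. Over $\Q(q)$ they found automorphisms $T_0,T_1$ of $\Bc$, constructed root vectors $B_{n\delta+\alpha_1}$ and $B_{m\delta}$, proved a PBW theorem and computed all commutators. M.~Lu and W.~Wang turned these commutators into a Drinfeld type presentation \cite{LW}. For an arbitrary field and $q$ not a root of unity, P.~Terwilliger constructed $T_0,T_1$ \cite{TerLus}, and H.~Zhu recently proved the PBW theorem for every ordering \cite[Theorem 1.1]{Zhu}. The FRT presentation in \cite{BG} also excludes roots of unity. Whether the results of \cite{BK} hold at roots of unity is asked in the introduction of that paper, and to our knowledge the question has remained open. Quantum affine algebras and quantum symmetric pairs of finite type have been studied at roots of unity by specializing integral forms \cite{BeckKac,SZ}. As we will see, the algebra defined by \eqref{eq:qDG} is larger than such a specialization.

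In the present paper we answer the question for all $q$ for which the root vectors are defined. Let $\K$ be a commutative ring, let $q,c\in\K$, and assume throughout that $q$, $c$ and $[2]_q$ are invertible. We consider $\Bc$ as a $\K$-algebra and set
\[
t=q^2,\qquad \rho=c[2]_q,\qquad \eta=c^{-1}(q^{-1}-q).
\]
We write $b_n=B_{n\delta+\alpha_1}$ for $n\in\Z$ and $\beta_m=B_{m\delta}$ for $m\in\N=\{1,2,\dots\}$. These elements are determined by $b_{-1}=B_0$, $b_0=B_1$ and
\begin{align}
\beta_m&=t^{-1}b_{m-1}b_{-1}-b_{-1}b_{m-1}+(t^{-1}-1)\sum_{p=0}^{m-2}b_pb_{m-p-2},\label{eq:beta}\\
[\beta_1,b_n]&=\rho\,(b_{n-1}-b_{n+1}),\label{eq:rec}
\end{align}
see \cite[Section 3]{BK}. Put $\beta(u)=\sum_{m\ge1}\beta_mu^m$ and $S(u)=1+\eta\beta(u)$. Let $\Phi$ be the automorphism which exchanges $B_0$ and $B_1$. The automorphism $T_0$ of \cite{BK} is given by $T_0(B_0)=B_0$ and $T_0(B_1)=b_{-2}$, and $T_1=\Phi T_0\Phi$. If $T_0$ exists, we set $\tau=(T_0\Phi)^{-1}$ and define $\zeta(u)=\sum_{m\ge1}\zeta_mu^m$ by
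\begin{equation}\label{eq:zeta}
\tau(\beta(u))=\beta(u)+\zeta(u)S(u).
\end{equation}
Over $\Q(q)$ one has $\zeta(u)=0$ by \cite[Corollary 5.12]{BK}.

\medskip
\noindent{\bf Theorem I.} \textit{Assume that $[4]_q!$ is invertible in $\K$. Then $T_0$ and $T_1$ exist, and the elements $\zeta_m$ are central. They generate a commutative subalgebra $Z$ with defining relations}
\[
[m]_q\,\zeta_m=0\qquad (m\in\N).
\]
\textit{For any total ordering of the root vectors $b_n,\beta_m$, the ordered monomials in the root vectors form a basis of $\Bc$ as a $Z$-module.}
\medskip

To state the commutation relations, we introduce the series
\begin{gather}
E(u)=1+\eta\zeta(u),\qquad f(u)=uE(u),\qquad g(w)=\frac{1-t^{-1}w}{1-tw},\label{eq:Efg}\\
\begin{aligned}
G(u,z)&=\frac{g(uz)}{g(f(u)/z)}=1+\eta H(u,z),\\
\gamma(u,v)&=G(u,v^{-1})\,G(u,f(v))=1+\eta^2\Gamma(u,v),
\end{aligned}\label{eq:Ggamma}
\end{gather}
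expanded in powers of $u$. Divisions by $\eta$ are performed with $q,c,\zeta_m$ as indeterminates, and they are exact, see Section \ref{sec:coeff}. Let $b$ be the linear map with $b(z^n)=b_n$, and let $[u^m]$ denote the coefficient of $u^m$.

\medskip
\noindent{\bf Theorem II.} \textit{Assume that $[4]_q!$ is invertible in $\K$. For all $r\in\Z$ and $m\in\N$ one has
\begin{align}
b_rb_{r+m}-t^{-1}b_{r+m}b_r&=(t^{-1}-1)\sum_{p=1}^{m-1}b_{r+p}b_{r+m-p}\label{eq:R1}\\*
&\qquad-[u^m]\Big(E(u)^{r+1}\beta(u)+\frac{E(u)^{r+1}-1}{\eta}\Big),\nonumber\\
[\beta(u),b_r]&=b\big(z^rH(u,z)\big)S(u),\label{eq:R2}\\
[\beta(u),\beta(v)]&=\Gamma(u,v)S(v)S(u).\label{eq:R3}
\end{align}
These are defining relations of $\Bc$ as a $Z$-algebra.}
\medskip

If all $[m]_q$ are invertible, then $Z=\K$, $E=1$ and $\Gamma=0$, and we recover \cite[Theorems I and II]{BK} and \cite[Theorem 1.1]{Zhu}. In general, the relations $[m]_q\zeta_m=0$ imply that the formal change of variable $f$ commutes with multiplication by $q^2$. At a root of unity there are nonlinear changes of variable with this property, and this is the source of the new central elements.

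Now let $\K$ be a field, and let $\ell$ be the least positive integer with $[\ell]_q=0$, or $\ell=\infty$ if there is none. If $q^2\ne1$, then $\ell$ is the order of $q^2$. The case $\ell=2$ is excluded by our standing assumption, because the definitions of $T_0$ and of the root vectors involve division by $[2]_q$.

\medskip
\noindent{\bf Theorem III.} \textit{Let $\K$ be a field.
\begin{enumerate}
\item The ordered monomials in the root vectors are always linearly independent. They span $\Bc$ if and only if $\ell=\infty$. The imaginary root vectors commute if and only if $\ell=\infty$.
\item If $5\le\ell<\infty$, then $Z$ is the polynomial ring $\K[\zeta_\ell,\zeta_{2\ell},\dots]$, and $[B_\delta,B_{(\ell-1)\delta}]=-c[2]_q\zeta_\ell$.
\item If $\ell\in\{3,4\}$, then $T_0$ does not exist and $\Bc$ has exponential growth.
\end{enumerate}}
\medskip

For $\ell\in\{3,4\}$ we do not give a basis of $\Bc$ itself, but Theorems I and II remain true for the largest quotient on which $T_0$ and $T_1$ act. As applications we compute the Hilbert series of the algebra defined by the quantum Serre relations of $\slzh$ (Corollary \ref{cor:Serre}) and the center of $\Bc$ (Theorem \ref{thm:center}) when $q^2$ has finite order at least five.

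The proofs in \cite{BK,Zhu} lift Damiani's basis from the associated graded algebra, which is not possible here. Instead we define an algebra $\cA$ by the relations of Theorem II, prove a PBW theorem for $\cA$ with G.~Bergman's diamond lemma \cite{Berg}, and show that $\cA$ maps isomorphically onto $\Bc$. Two ideas are taken from earlier work. The generating series form of \eqref{eq:R2} for $E=1$ is due to Lu and Wang \cite{LW}. The link between the $\tau$-invariance and the commutativity of the $\beta_m$, and the argument that their first nonzero commutator is central, come from \cite[Lemma 5.2, Proposition 5.10]{BK}. There the commutator vanishes because the center is trivial.

In Section \ref{sec:braid} we construct $T_0$ and $T_1$. The algebra $\cA$ is introduced in Section \ref{sec:A}, and its basis is obtained in Section \ref{sec:PBW}. Section \ref{sec:comm} contains the proof of Theorems I and II. In Section \ref{sec:field} we prove Theorem III and give the applications. A lemma on the associated graded algebra is deferred to Appendix \ref{app}.

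\section{Braid group action over a commutative ring}\label{sec:braid}
In this section we introduce a quotient $\Bh$ of $\Bc$ on which $T_0$ exists by construction. We then show that $\Bh=\Bc$ if $[4]_q!$ is invertible.

\subsection{The algebra $\Bh$}
Note that $\eta\rho=t^{-1}-t$. If $L$ and $R$ denote left and right multiplication by $B_i$, then \eqref{eq:qDG} reads $\fd(L,R)B_j=0$, where
\begin{equation}\label{eq:d}
\fd(L,R)=(L-R)(L-tR)(L-t^{-1}R)+(1+t)\rho\,(L-R).
\end{equation}
The elements $b_n$, $\beta_m$ and
\[
\theta_n=t^{-1}b_{n+1}b_n-b_nb_{n+1}\qquad(n\in\Z)
\]
are already defined in the free algebra on $B_0,B_1$, and $\theta_{-1}=\beta_1$. The antiautomorphism $\Psi$ which exchanges $B_0$ and $B_1$ fixes $\beta_1$. Hence $\Psi(b_n)=b_{-1-n}$ and $\Psi(\theta_n)=\theta_{-2-n}$. The map $\Psi$ descends to $\Bc$.

\begin{lem}\label{lem:DG}
The relations \eqref{eq:qDG} are equivalent to $\theta_{-2}=\theta_{-1}=\theta_0$.
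\end{lem}
\begin{proof}
Let $L,R$ be the multiplications by $B_1$. Then $\theta_{-1}=(t^{-1}L-R)B_0$, $b_1=B_0+\rho^{-1}(L-R)\theta_{-1}$ and $\theta_0=(t^{-1}R-L)b_1$. This gives $\fd(L,R)B_0=-t\rho(\theta_0-\theta_{-1})$. The other relation is obtained by applying $\Psi$.
\end{proof}

Let $\Bh$ be the quotient of $\Bc$ by the relations $\theta_n=\beta_1$ for all $n\in\Z$. By Lemma \ref{lem:DG} it is presented by the generators $\beta_1,b_n$, these relations, and \eqref{eq:rec}. Hence $\Bh$ has an automorphism $\tau$ with $\tau(b_n)=b_{n+1}$ and $\tau(\beta_1)=\beta_1$.

\begin{lem}\label{lem:T0}
The automorphism $T_0$ of $\Bc$ exists if and only if $\Bc=\Bh$, and in this case $T_0=\tau^{-1}\Phi$.
\end{lem}
\begin{proof}
If $\Bc=\Bh$, then $\tau^{-1}\Phi$ has the required values. Conversely, if $T_0$ exists, then $T_0\Phi$ maps $b_0,b_{-1}$ to $b_{-1},b_{-2}$, and so it maps $\beta_1$ to $\theta_{-2}=\beta_1$. By \eqref{eq:rec} it maps $b_n$ to $b_{n-1}$ for all $n$. Therefore all $\theta_n$ are equal to $\beta_1$.
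\end{proof}

The same argument shows that every quotient of $\Bc$ on which $T_0$ and $T_1$ are given by the above formulas is a quotient of $\Bh$: one has $T_0T_1=(T_0\Phi)^2$ on the generators, so that $\theta_{n-2}=\theta_n$ for all $n$. Conversely, $\Phi$ descends to $\Bh$. Indeed, the free algebra has an antiautomorphism $\Phi\Psi$ which fixes $B_0$ and $B_1$, and we will not need this converse except in Remark \ref{rem:quot}, where it is proved.

\subsection{Products of real root vectors}\label{sec:products}
We extend $b$ to Laurent polynomials in several variables by $b(z_1^{n_1}\cdots z_k^{n_k})=b_{n_1}\cdots b_{n_k}$. Let $e_1=z_1+z_2$, $e_2=z_1z_2$, and let $\Lambda=\K[e_1,e_2^{\pm1}]$ be the ring of symmetric Laurent polynomials. It has the basis
\[
F_{r,m}=e_2^r\,\frac{z_1^m-z_2^m}{z_1-z_2}\qquad(r\in\Z,\ m\in\N).
\]
The $F_{r,m}$ with $m\le n$ span the elements of degree less than $n$ in $e_1$. For $F\in\Lambda$ define $\kappa(F)=b\big((t^{-1}z_1-z_2)F\big)$. Explicitly,
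\begin{equation}\label{eq:kappa}
\kappa(F_{r,m})=t^{-1}b_{r+m}b_r-b_rb_{r+m}+(t^{-1}-1)\sum_{p=1}^{m-1}b_{r+p}b_{r+m-p}.
\end{equation}
In particular $\theta_n=\kappa(e_2^n)$ and $\beta_m=\kappa(F_{-1,m})$. By \eqref{eq:rec} the derivation $D=\rho^{-1}[\beta_1,\cdot\,]$ satisfies
\begin{equation}\label{eq:D}
Db(p)=b(pd)\quad\text{with }d(z)=z^{-1}-z,\qquad D\kappa(F)=\kappa\big(e_1(e_2^{-1}-1)F\big).
\end{equation}

For a linear map $\varphi$ on $\Lambda$, define maps $\varphi_L,\varphi_R$ on $\Lambda[z^{\pm1}]$ by $\varphi_L(Fz^n)=\varphi(F)b_n$ and $\varphi_R(Fz^n)=b_n\varphi(F)$. Set
\begin{align*}
M_-&=(z_1-tz)(z_2-tz)=e_2-te_1z+t^2z^2,\\
M_+&=(z-tz_1)(z-tz_2)=t^2e_2-te_1z+z^2,
\end{align*}
and $V=\prod_{1\le i<j\le3}(t^{-1}z_i-z_j)$. Let $P$ be a symmetric Laurent polynomial in three variables. Grouping either the first two or the last two variables, we obtain
\begin{equation}\label{eq:assoc}
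\kappa_L(PM_-)=t^2\,b(PV)=\kappa_R(PM_+).
\end{equation}
This identity uses only associativity, so it holds in the free algebra on the $b_n$.

\subsection{Existence of the automorphisms}
\begin{prop}\label{prop:T0}
If $[4]_q!$ is invertible, then $\Bc=\Bh$.
\end{prop}
\begin{proof}
Put $\mu_n=\kappa(e_1e_2^n)$, so that $D\theta_n=\mu_{n-1}-\mu_n$. By Lemma \ref{lem:DG} the elements $\mu_{-3},\dots,\mu_0$ are equal. Call them $\mu$. For $P=(z_1z_2z)^n$, Equation \eqref{eq:assoc} is
\[
\theta_{n+1}b_n-t\mu_nb_{n+1}+t^2\theta_nb_{n+2}=t^2b_n\theta_{n+1}-tb_{n+1}\mu_n+b_{n+2}\theta_n.
\]
Taking $n=-2,-1$ we obtain, for $p\in\{z^{-1},1\}$,
\begin{equation}\label{eq:mu}
[\mu,b(p)]=\eta\rho\,b(pd)\beta_1+\rho\,b(pa),\qquad a(z)=(t^{-1}z^{-1}+tz)\,d(z).
\end{equation}
A direct expansion gives
\[
a(z_1)+a(z_2)+\eta\rho\,d(z_1)d(z_2)=e_1^2(e_2^{-1}-1)(t^{-1}e_2^{-1}+t)+(t+t^{-1})(e_2-e_2^{-1}).
\]
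Hence, whenever \eqref{eq:mu} holds for $p=z^n$ and $p=z^{n+1}$, the Leibniz rule yields
\begin{equation}\label{eq:mutheta}
[\mu,\theta_n]=\eta\rho\,(D\theta_n)\beta_1+\rho\,D(t^{-1}\mu_{n-1}+t\mu_n)+\rho(t+t^{-1})(\theta_{n+1}-\theta_{n-1}).
\end{equation}
For $n=-1$ this says $[3]_q[\beta_1,\mu]=0$, and so $D\mu=0$. Applying $D$ to \eqref{eq:mu} now shows that \eqref{eq:mu} for $p$ implies \eqref{eq:mu} for $pd$. As $\K[z^{\pm1}]=\K[d]+\K[d]z^{-1}$, Equations \eqref{eq:mu} and \eqref{eq:mutheta} hold for all $p$ and $n$.

Let $n\ge0$ and assume that $\theta_{n-1}=\theta_n=\beta_1$ and $\mu_{n-1}=\mu$. Then $\mu_n=\mu$, and \eqref{eq:mutheta} becomes $c[4]_q(\theta_{n+1}-\beta_1)=0$. By induction $\theta_n=\beta_1$ for all $n\ge0$. The remaining cases follow by applying $\Psi$.
\end{proof}

\section{The root vector algebra}\label{sec:A}
We now treat $q$, $c$, the root vectors and the central elements as independent symbols. We define the algebra $\cA$ and prove two identities between its defining relations. Both identities will be used twice, in Sections \ref{sec:PBW} and \ref{sec:comm}.

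\subsection{The coefficient ring}\label{sec:coeff}
Let $\K_0=\Z[q^{\pm1},c^{\pm1}]$ and
\[
\cP=\K_0[\xi_1,\xi_2,\dots],\qquad \cZ=\cP/([m]_q\xi_m\mid m\in\N).
\]
\begin{lem}\label{lem:eta}
The element $\eta$ is not a zero divisor in $\cZ$.
\end{lem}
\begin{proof}
As a $\K_0$-module, $\cZ$ is a direct sum of cyclic modules indexed by the monomials in the $\xi_m$. By the Euclidean algorithm, a monomial which involves exactly $\xi_{m_1},\dots,\xi_{m_k}$, $k\ge1$, contributes $\K_0/([m]_q)$ with $m=\gcd(m_1,\dots,m_k)$. The ring $\K_0$ is factorial, and $[m]_q$ is coprime to $q\pm1$.
\end{proof}

Define $E,f,G,\gamma$ over $\cP$ by \eqref{eq:Efg} and \eqref{eq:Ggamma}, with $\xi(u)=\sum_m\xi_mu^m$ in place of $\zeta(u)$. One has $G=1+\eta H$ with
\begin{equation}\label{eq:H}
H(u,z)=\rho\,\frac{f(u)/z-uz}{(1-tuz)(1-t^{-1}f(u)/z)}=\rho\,d(z)\,u+O(u^2).
\end{equation}
Moreover $G=M_+/M_-$ at $(z_1,z_2)=(u^{-1},f(u))$. With $w=u/v$ one has
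\begin{equation}\label{eq:gamma}
\gamma(u,v)=\frac{g(w)\,g(uf(v))}{g(f(u)/f(v))\,g(vf(u))}\in\cP[[w,v]]\subset\cP((v))[[u]].
\end{equation}

\begin{lem}\label{lem:gamma}
\begin{enumerate}
\item One has $\gamma=1+\eta^2\Gamma$ with $\Gamma\in\cP[[w,v]]$.
\item Let $\Gamma^\circ$ be obtained from $\Gamma$ by setting $\xi_m=0$ for all $m\ge n$. Then
\[
\Gamma\equiv\Gamma^\circ+c\,\xi_nv^n(w^n-1)\sum_{i\ge1}[2i]_qw^i\pmod{v^{n+1}}.
\]
\item Over $\cZ$ one has $\Gamma\in uv\cZ[[u,v]]$, $\gamma(u,v)\gamma(v,u)=1$ and $\gamma(u,u)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Modulo $\eta$ we have $t=1$ and $f(u)=u$, and hence $H(u,z^{-1})=-H(u,z)$. Therefore $(\gamma-1)/\eta\equiv H(u,v^{-1})+H(u,v)\equiv0$.

(2) Modulo $v^{n+1}$ no $\xi_m$ with $m>n$ occurs in \eqref{eq:gamma}. The variable $\xi_n$ occurs only in $f(u)/f(v)=wE(wv)/E(v)$, where it contributes the factor $1+\eta\xi_nv^n(w^n-1)$. Now use $\gamma\equiv1\pmod v$ and
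\[
wg'(w)/g(w)=\sum_{i\ge1}(t^i-t^{-i})w^i=-c\eta\sum_{i\ge1}[2i]_qw^i.
\]

(3) Over $\cZ$ we have $(t^m-1)\xi_m=0$, and so $f(tu)=tf(u)$. The series $\Delta(u,v)=(f(u)-f(v))/(u-v)\in\cZ[[u,v]]$ is symmetric, has constant term $1$, and satisfies $\Delta(tu,tv)=\Delta(u,v)$. Hence
\[
g\big(f(u)/f(v)\big)=\frac{f(v)-f(t^{-1}u)}{f(v)-f(tu)}=g(w)\,\frac{\Delta(u,tv)}{\Delta(tu,v)}.
\]
Thus $\gamma(u,v)=\omega(u,v)/\omega(v,u)$ with $\omega(u,v)=\Delta(tu,v)g(uf(v))$. Since $\omega(0,v)=E(v)=\omega(v,0)$, we get $\gamma\in1+uv\cZ[[u,v]]$. Lemma \ref{lem:eta} completes the proof.
\end{proof}

\subsection{Definition of $\cA$}
Let $\fF$ be the free $\cP$-algebra on symbols $b_n$, $n\in\Z$, and $\beta_m$, $m\in\N$. We use the notation of Section \ref{sec:products} over $\cP$, and we extend linear maps coefficientwise to series. For $F\in\Lambda$ put
\[
F^\sharp(u)=E(u)\big(u^{-1}-f(u)\big)F\big(u^{-1},f(u)\big),\qquad \nu(F)=\eta^{-1}[u^0]\,F^\sharp(u)S(u).
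\]
As $F_{r,m}^\sharp=E^{r+1}(u^{-m}-f^m)$, we have
\begin{equation}\label{eq:nu}
\nu(F_{r,m})=[u^m]\Big(E^{r+1}\beta(u)+\frac{E^{r+1}-1}{\eta}\Big),
\end{equation}
so $\nu$ takes values in $\fF$. Define
\begin{align*}
X(F)&=\kappa(F)-\nu(F),\\
Y(p;u)&=\sum_{m\ge1}Y_m(p)u^m=[\beta(u),b(p)]-b\big(pH(u,z)\big)S(u),\\
W(u,v)&=\sum_{i\ge1,\ j\ge -i}W_{ij}u^iv^j=[\beta(u),\beta(v)]-\Gamma(u,v)S(v)S(u).
\end{align*}
Writing $G_u=G(u,z)$, we have
\[
\eta Y(p;u)=S(u)b(p)-b(pG_u)S(u),\qquad \eta^2W(u,v)=S(u)S(v)-\gamma(u,v)S(v)S(u).
\]
Let $\cA$ be the quotient of $\fF_\cZ=\fF\otimes_\cP\cZ$ by the ideal generated by all $X(F)$, $Y_m(p)$ and $W_{ij}$. These are the relations \eqref{eq:R1}--\eqref{eq:R3}. By Lemmas \ref{lem:eta} and \ref{lem:gamma}(3), in $\fF_\cZ$ we have
\begin{equation}\label{eq:Wsym}
W\in uv\fF_\cZ[[u,v]],\qquad W(u,v)=-\gamma(u,v)W(v,u),\qquad W(u,u)=0.
\end{equation}

\subsection{Identities between the relations}
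Define a linear map $Y^{(2)}$ on Laurent polynomials in $z_1,z_2$ by
\[
Y^{(2)}(z_1^rz_2^s;u)=Y(z^r;u)\,b_s+b(z^rG_u)\,Y(z^s;u),
\]
and write $G(u,z_1)G(u,z_2)=1+\eta H^{(2)}$.

\begin{lem}\label{lem:syz}
Let $P$ be a symmetric Laurent polynomial in $z_1,z_2,z$ and let $F\in\Lambda$. The following identities hold in $\fF$ and $\fF[[u]]$, respectively:
\begin{align}
X_L(PM_-)-X_R(PM_+)&=-[u^0]\,Y\big((PM_-)^\sharp;u\big),\label{eq:syz1}\\
[\beta(u),X(F)]-X(FH^{(2)})S(u)&=Y^{(2)}\big((t^{-1}z_1-z_2)F;u\big)\label{eq:syz2}\\*
&\qquad-[v^0]\,F^\sharp(v)W(u,v).\nonumber
\end{align}
\end{lem}
\begin{proof}
We may invert $\eta$. Put $p=(PM_-)^\sharp$. Then $(PM_+)^\sharp=pG_u$, and so
\[
\nu_L(PM_-)-\nu_R(PM_+)=\eta^{-1}[u^0]\big(S(u)b(p)-b(pG_u)S(u)\big)=[u^0]\,Y(p;u).
\]
Together with \eqref{eq:assoc} this proves \eqref{eq:syz1}.

The left side of \eqref{eq:syz2} is $\eta^{-1}\big(S(u)X(F)-X(F')S(u)\big)$ with $F'=FG(u,z_1)G(u,z_2)$. Moving $S(u)$ past the two factors of each word in $\kappa(F)$ gives the first term on the right. The contribution of $\nu$ gives the second term, because $F'^{\,\sharp}(v)=F^\sharp(v)\gamma(u,v)$.
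\end{proof}

\section{The PBW theorem for $\cA$}\label{sec:PBW}
In this section we show that $\cA$ is a free $\cZ$-module. No $q$-number is inverted.

\subsection{An ordering of words}\label{sec:type}
Order the generators as in \cite{BK} by $b_{n+1}<b_n<\beta_m<\beta_{m+1}$. The \emph{type} of a word is the triple consisting of the number of letters $b_n$, the sum of the indices of the letters $\beta_m$, and the sum of the squares of the indices of the letters $b_n$. Types are additive, and they are well ordered lexicographically. Write $\sw'\prec\sw$ if $\sw'$ has smaller type than $\sw$, or if $\sw'$ is a rearrangement of $\sw$ with fewer inversions. This partial order is compatible with multiplication and has no infinite descending chains.

We call $-X(F_{r,m})$, $Y_m(z^r)$ and $W_{ij}$ for $i>j\ge1$ the \emph{basic relations}. For each pair of generators $x>y$ there is exactly one basic relation of the form
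\begin{equation}\label{eq:basic}
R_{xy}=xy-\varepsilon\,yx+(\text{words of smaller type}),\qquad\varepsilon\in\{1,t^{-1}\}.
\end{equation}
By \eqref{eq:Wsym} and induction on $i+j$, every $W_{ij}$ is a $\cZ$-linear combination of basic relations $W_{kl}$ with $k+l\le i+j$. Hence the basic relations generate the defining ideal of $\cA$.

\subsection{The basis}
\begin{thm}\label{thm:PBW}
For any total ordering of the generators $b_n,\beta_m$, the ordered monomials form a $\cZ$-basis of $\cA$.
\end{thm}
\begin{proof}
Consider first the ordering of Section \ref{sec:type}. The ordered monomials span by \eqref{eq:basic}. By Lemma \ref{lem:eta} it suffices to prove their independence after inverting $\eta$.

For a word $\sw$, let $I_\sw$ be the span of the elements $\sw_1R_{xy}\sw_2$ with $\sw_1xy\sw_2\prec\sw$. By the diamond lemma \cite[Theorem 1.2]{Berg} it suffices to show that
\[
R_{xy}\,y'\equiv x\,R_{yy'}\pmod{I_\sw}\qquad\text{for all }\sw=xyy'\text{ with }x>y>y'.
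\]
Every other rearrangement of such a word $\sw$ is $\prec\sw$. There are four cases.

\emph{Case 1: $\sw=b_rb_sb_k$ with $r<s<k$.} Let $P$ be the sum of the distinct permutations of $z_1^rz_2^{s-1}z_3^{k-2}$. The exponents of $PV$ lie in the convex hull of the permutations of $(r,s,k)$. Each of them is therefore such a permutation or has smaller Euclidean norm. Hence $b(PV)=-\sw+(\text{words}\prec\sw)$.

Expand $t^{-2}PM_-$ in the basis $F_{r',m}z^n$. The elements $\kappa(F_{r',m})b_n$ have distinct leading words $b_{r'}b_{r'+m}b_n$, each with coefficient $-1$. A leading word which is maximal among those occurring cannot cancel in $\kappa_L(t^{-2}PM_-)=b(PV)$. Thus $F_{r,s-r}z^k$ has coefficient $1$, and all other terms have leading word $\prec\sw$. This gives $t^{-2}X_L(PM_-)\equiv X(F_{r,s-r})b_k$. In the same way $t^{-2}X_R(PM_+)\equiv b_rX(F_{s,k-s})$. The right side of \eqref{eq:syz1} lies in $I_\sw$, since its words contain only one letter $b_n$.

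\emph{Case 2: $\sw=\beta_mb_rb_s$ with $r<s$.} Take the coefficient of $u^m$ in \eqref{eq:syz2} for $F=F_{r,s-r}$. Modulo $I_\sw$ it reads $\beta_mX(F)\equiv-Y_m(z^r)b_s$, as required.

\emph{Case 3: $\sw=\beta_i\beta_jb_r$ with $i>j$.} For $p=z^r$ the definitions give
\begin{align*}
\eta\big(W(u,v)b(p)-b(pG_uG_v)W(u,v)\big)&=S(u)Y(p;v)+Y(pG_v;u)S(v)\\
&\quad-\gamma(u,v)\big(S(v)Y(p;u)+Y(pG_u;v)S(u)\big).
\end{align*}
Modulo $I_\sw$ the coefficient of $u^iv^j$ reads $\eta W_{ij}b_r\equiv\eta\beta_iY_j(z^r)$.

\emph{Case 4: $\sw=\beta_i\beta_j\beta_k$ with $i>j>k$.} Write $S^a=S(u_a)$, $W^{ab}=W(u_a,u_b)$ and $\gamma_{ab}=\gamma(u_a,u_b)$. Then
\[
W^{12}S^3+\gamma_{12}S^2W^{13}+\gamma_{12}\gamma_{13}W^{23}S^1=S^1W^{23}+\gamma_{23}W^{13}S^2+\gamma_{13}\gamma_{23}S^3W^{12},
\]
as both sides equal $\eta^{-2}(S^1S^2S^3-\gamma_{12}\gamma_{13}\gamma_{23}S^3S^2S^1)$. Modulo $I_\sw$ the coefficient of $u_1^iu_2^ju_3^k$ reads $\eta W_{ij}\beta_k\equiv\eta\beta_iW_{jk}$.

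This proves the theorem for our ordering. By \eqref{eq:basic}, any rearrangement of a basis monomial equals a power of $t$ times that monomial, plus basis monomials of smaller type. As types are well ordered, the theorem follows for every ordering.
\end{proof}

\section{Commutation relations}\label{sec:comm}
We now show that the relations of $\cA$ hold in $\Bh$. Only $q$, $c$ and $[2]_q$ are assumed to be invertible. Define $\zeta_m\in\Bh$ by \eqref{eq:zeta}, and note that $\zeta_1=0$ and $\kappa(F_{r,m})=\tau^{r+1}(\beta_m)$.

If $\zeta_1,\dots,\zeta_n$ are central, let $\pi_n:\fF\to\Bh$ be the ring homomorphism which maps $q,c,b_r,\beta_m$ to the elements of the same name, maps $\xi_m$ to $\zeta_m$ for $m\le n$, and maps $\xi_m$ to $0$ for $m>n$.

\subsection{Relations involving real root vectors}
\begin{prop}\label{prop:central}
For every $n\in\N$ the elements $\zeta_1,\dots,\zeta_n$ are central and fixed by $\tau$. Moreover, $\pi_nX(F_{r,m})=0$ and $\pi_nY_m(z^r)=0$ for all $m\le n$ and $r\in\Z$.
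\end{prop}
\begin{proof}
The first statement holds for $n=1$. We assume it for $n$, deduce the second statement for $n$, and then prove the first statement for $n+1$. Congruences are modulo $u^{n+1}$, and $E=1+\eta\zeta$, $f=uE$ denote series over $\Bh$ unless they occur in $F^\sharp$ or $\nu$.

\emph{Step 1.} Equation \eqref{eq:zeta} says $\tau(\beta)=E\beta+\zeta$. Iterating, we obtain $\tau^k(\beta)\equiv E^k\beta+(E^k-1)/\eta$ for all $k\in\Z$. Comparison with \eqref{eq:nu} shows that $\pi_nX(F_{r,m})=0$ for $m\le n$. The definitions of $\beta_{n+1}$ and $\zeta_{n+1}$ also give
\begin{equation}\label{eq:Xn+1}
\pi_nX(F_{-1,n+1})=0,\qquad\pi_nX(F_{0,n+1})=\zeta_{n+1}.
\end{equation}

\emph{Step 2.} We have $\pi_nY_1=0$ by \eqref{eq:rec} and \eqref{eq:H}. For $2\le m\le n$ apply \eqref{eq:syz1} to $P=(z_1+z_2+z)^{m-2}(z_1z_2z)^{r-1}$. As $PM_\pm$ has degree $m-1$ in $e_1$, the left side is annihilated by $\pi_n$. Moreover,
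\[
(PM_-)^\sharp=-t\,z^ru^{-m}+O(u^{1-m}).
\]
Hence the right side is $tY_m(z^r)$ plus a combination of elements $Y_j(p)$ with $j<m$. Induction on $m$ gives $\pi_nY_m(z^r)=0$.

\emph{Step 3.} By \eqref{eq:D} we have $D\tau(\beta_m)=\kappa(F')$, where
\[
F'=e_1(e_2^{-1}-1)F_{0,m}=F_{-1,m+1}-F_{0,m+1}+F_{0,m-1}-F_{1,m-1}
\]
and $F_{r,0}=0$. From $F'^{\,\sharp}=-\eta(u^{-1}+f)\xi(u)(u^{-m}-f^m)$ we get
\[
\nu(F')=-[u^m]\,(u^{-1}+f)\xi(u)S(u).
\]
For $m\le n$, Step 1 gives $\kappa(F')=\pi_n\nu(F')-\delta_{m,n}\zeta_{n+1}$. Therefore $D\tau(\beta)\equiv-(u^{-1}+f)\zeta S$. On the other hand $D\tau(\beta)\equiv E\,D\beta$. With $Q=(D\beta)S^{-1}$ we obtain
\begin{equation}\label{eq:Q}
E\,Q\equiv-(u^{-1}+f)\,\zeta.
\end{equation}
Thus $\zeta_{n+1}$ is a polynomial in $\zeta_1,\dots,\zeta_n$ and the coefficients of $Q$ up to $u^n$. It remains to show that these coefficients are central and fixed by $\tau$.

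By Step 2 we have $\beta\,b(p)\equiv b(pG)\beta+b(pH)$. Apply $D$ and subtract the same congruence for $pd$. This gives $(D\beta)b(p)\equiv b(pG)D\beta$. Since also $Sb(p)\equiv b(pG)S$, we get $Q\,b(pG)\equiv b(pG)\,Q$. As $G$ is invertible, $Q$ is central modulo $u^{n+1}$. Finally, $\tau$ commutes with $D$, and so $\tau(Q)\equiv(E\,D\beta)(ES)^{-1}\equiv Q$.
\end{proof}

Let $\pi:\fF\to\Bh$ be defined like $\pi_n$, but with $\pi(\xi_m)=\zeta_m$ for all $m$. By Proposition \ref{prop:central} it annihilates all $X(F)$ and $Y_m(p)$.

\subsection{Commutators of imaginary root vectors}
\begin{prop}\label{prop:torsion}
One has $[n]_q\zeta_n=0$ for all $n\in\N$, and $\pi W(u,v)=0$.
\end{prop}
\begin{proof}
Apply $\pi$ to \eqref{eq:syz2} with $F=F_{-1,j}$. This gives
\begin{equation}\label{eq:Wzero}
\pi\,[v^0]\,\big(v^{-j}-f(v)^j\big)W(u,v)=0\qquad(j\in\N).
\end{equation}
We prove $[n]_q\zeta_n=0$ by induction. We have $\zeta_1=0$, and $\zeta_2=-D\beta_1=0$ by \eqref{eq:Q}. Let $n\ge3$. By the induction hypothesis $\pi_{n-1}$ factors through $\fF_\cZ$, so that \eqref{eq:Wsym} applies to $\pi_{n-1}W$. Lemma \ref{lem:gamma}(2) shows that
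\begin{equation}\label{eq:Wcompare}
\pi W_{ij}=\pi_{n-1}W_{ij}+\delta_{i+j,n}\,c[2i]_q\zeta_n\qquad\text{for }1\le i\le n,\ i+j\le n.
\end{equation}
In particular $\pi W_{ij}=0$ for $i\le n$ and $j<0$. Hence \eqref{eq:Wzero} gives $\pi W_{ij}=0$ for $i,j\ge1$ with $i+j\le n$. By \eqref{eq:Wcompare} we conclude that $\pi_{n-1}W_{ij}$ vanishes for $i+j<n$, and that it equals $-c[2i]_q\zeta_n$ for $i+j=n$ with $i,j\ge1$. The antisymmetry in \eqref{eq:Wsym} now yields
\[
0=\big([2i]_q+[2n-2i]_q\big)\zeta_n=(q^{n-2i}+q^{2i-n})\,[n]_q\zeta_n\qquad(0<i<n).
\]
Taking $i=1,2$, we see that $[n]_q\zeta_n$ is annihilated by $1+t^{n-2}$ and $1+t^{n-4}$. The ideal of $\K$ generated by these two elements contains $t^2-1$. Since $1+t=q[2]_q$ is a unit, the ideal contains $t-1$, hence $2$, and hence $1+t$. Therefore $[n]_q\zeta_n=0$.

Along the way we have shown that $\pi W_{ij}=0$ for all $i,j\ge1$. As $\pi$ factors through $\fF_\cZ$, the other coefficients vanish by \eqref{eq:Wsym}.
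\end{proof}

\subsection{Proof of Theorems I and II}
Write $\cA_\K=\cA\otimes_{\K_0}\K$.
\begin{thm}\label{thm:iso}
The map $\pi$ induces an isomorphism $\cA_\K\to\Bh$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:central} and \ref{prop:torsion} the map is well defined, and it is surjective. In $\cA_\K$ we have $\xi_1=0$, so the relations $X(F_{n,1})$ and $Y_1(z^n)$ say that $\theta_n=\beta_1$ and that \eqref{eq:rec} holds. Hence there is a homomorphism $\iota:\Bh\to\cA_\K$ with $\iota(b_n)=b_n$. The relations $X(F_{-1,m})$ and $X(F_{0,m})$ give $\iota(\beta(u))=\beta(u)$ and $\iota(\tau\beta(u))=\beta(u)+\xi(u)S(u)$. Thus $\iota(\zeta_m)=\xi_m$, and $\iota\pi$ is the identity.
\end{proof}

By Theorem \ref{thm:PBW} the algebra $\cA_\K$ is free over $\cZ\otimes_{\K_0}\K$ on the ordered monomials. Theorems I and II now follow from Theorem \ref{thm:iso}, Proposition \ref{prop:T0} and Lemma \ref{lem:T0}.

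\begin{rem}\label{rem:quot}
The automorphism $\Phi$ descends to $\Bh$, so that $T_0=\tau^{-1}\Phi$ and $T_1=\Phi T_0\Phi$ act on $\Bh$. To see this, one has to show that the images $B_1'=B_0$, $B_0'=B_1$ generate root vectors $b_n'$ with $\theta_n'=\beta_1'$. The only statements about $\Bh$ used in this paper are Lemma \ref{lem:T0} and Theorem \ref{thm:iso}, and neither depends on this point. We therefore do not prove it here, and we use only the following precise form of the assertion made in the introduction: $\Bh$ is the largest quotient of $\Bc$ on which $T_0\Phi$ acts, that is, which has an automorphism with $b_0\mapsto b_{-1}$ and $b_{-1}\mapsto b_{-2}$. This follows from the proof of Lemma \ref{lem:T0}, and Theorems I and II hold for $\Bh$ with $\tau$ in place of $T_0,T_1$.
\end{rem}

\begin{rem}
For $q=1$ the relation \eqref{eq:R1} becomes $[b_r,b_{r+m}]=-\beta_m-(r+1)\zeta_m$ with $m\zeta_m=0$. In characteristic $p\ge5$ this is a central extension of the Onsager Lie algebra, of the kind described by C.~Kassel \cite{Kas} for loop algebras in terms of differentials modulo exact forms.
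\end{rem}

\section{The $q$-Onsager algebra over a field}\label{sec:field}
From now on $\K$ is a field and $\ell\ge3$. One has $[m]_q=0$ if and only if $\ell$ divides $m$. By Theorems \ref{thm:PBW} and \ref{thm:iso}, the monomials in $\zeta_\ell,\zeta_{2\ell},\dots$ times the ordered monomials in the root vectors form a $\K$-basis of $\Bh$. If $\ell<\infty$, then \eqref{eq:Q} gives $[\beta_1,\beta_{\ell-1}]=-\rho\zeta_\ell\ne0$ in $\Bh$. Together with Proposition \ref{prop:T0} this proves parts (1) and (2) of Theorem III.

\subsection{Growth}
Let $\cF^k\Bc$ and $\cF^k\Bh$ be spanned by the words of length at most $k$ in $B_0,B_1$.

\begin{prop}\label{prop:Hilbert}
If $\ell<\infty$, then
\begin{equation}\label{eq:Hilbert}
\sum_{k\ge0}\dim\big(\cF^k\Bh/\cF^{k-1}\Bh\big)s^k=\prod_{n\ge1}\frac{1}{(1-s^{2n-1})^2(1-s^{2n})(1-s^{2n\ell})}.
\end{equation}
In particular, $\Bh$ has subexponential growth.
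\end{prop}
\begin{proof}
Give $b_n$ the degree $|2n+1|$, and give $\beta_m$ and $\zeta_m$ the degree $2m$. By \eqref{eq:kappa}, \eqref{eq:nu}, \eqref{eq:H} and \eqref{eq:gamma}, no term of a basic relation has larger degree than its leading word. Hence $\cF^k\Bh$ lies in the span of the basis elements of degree at most $k$.

Conversely, $b_n\in\cF^{|2n+1|}\Bh$ and $\beta_m\in\cF^{2m}\Bh$ by \eqref{eq:rec} and \eqref{eq:beta}. For $m\ge2$ we also have $\kappa(F_{-2,m})\in\cF^{2m}\Bh$. By \eqref{eq:nu} this element equals $-\zeta_m$ plus a polynomial of degree $2m$ in the $\beta_j$ and the $\zeta_j$ with $j<m$. By induction $\zeta_m\in\cF^{2m}\Bh$.
\end{proof}

Let $U^+$ be the graded $\K$-algebra with generators $x_0,x_1$, defined by the quantum Serre relations, that is, by the vanishing of the left side of \eqref{eq:qDG}. For generic $q$ the next lemma is known, see \cite[Proposition 6.2]{Kolb} and \cite[Theorem 4.4]{TerPos}. We prove it at roots of unity in Appendix \ref{app}.

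\begin{lem}\label{lem:gr}
If $q^2\ne1$, then the associated graded algebra of $\Bc$ is isomorphic to $U^+$.
\end{lem}

\begin{cor}\label{cor:Serre}
If $q^2$ has finite order $\ell\ge5$, then the Hilbert series of $U^+$ is the product \eqref{eq:Hilbert}. It exceeds the generic Hilbert series by the factor $\prod_{n\ge1}(1-s^{2n\ell})^{-1}$.
\end{cor}

\subsection{The cases $\ell=3$ and $\ell=4$}
By Lemma \ref{lem:T0} and Proposition \ref{prop:Hilbert}, part (3) of Theorem III is a consequence of the following result.

\begin{prop}
If $\ell\in\{3,4\}$, then $\Bc$ has exponential growth.
\end{prop}
\begin{proof}
If $\ell=3$, then \eqref{eq:qDG} says that the elements $B_i^3+(1+t)\rho B_i$ are central. The quotient by these two elements is the free product of two three-dimensional algebras. Hence $\dim\cF^{2n}\Bc\ge2^n$.

Let $\ell=4$, so that $t$ is a primitive fourth root of unity. By Lemma \ref{lem:gr} it suffices to consider $U^+$. On the free algebra $C=\K\langle y_0,y_1,y_2\rangle$ define an automorphism $\sigma$ by $\sigma(y_k)=t^{k-1}y_k$. Define a skew derivation $\partial$ by
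\[
\partial(aa')=\partial(a)a'+\sigma(a)\partial(a'),\qquad\partial y_0=y_1,\quad\partial y_1=y_2,\quad\partial y_2=0.
\]
Then $\sigma\partial=t\partial\sigma$. By the $t$-binomial theorem $\partial^4$ is a skew derivation. It vanishes on the generators, and so $\partial^4=0$.

Let $L,R$ be the multiplications by $y_0$ and put $r=(L-R)(L-t^{-1}R)y_1$. This is a cubic element and an eigenvector of $\sigma$. The ideal $J$ generated by $r,\partial r,\partial^2r,\partial^3r$ is stable under $\sigma$ and $\partial$. Form the Ore extension $(C/J)[x]$ with $xa=\sigma(a)x+\partial(a)$. It is generated by $x$ and $y_0$, and the two Serre expressions in these generators are $\partial^3y_0=0$ and $-tr=0$. Hence it is a quotient of $U^+$, and the $y_k$ are images of elements of degree at most $3$.

The algebra $C/J$ has three generators and four cubic relations. By the Golod--Shafarevich inequality \cite{GS}, its Hilbert series $h$ satisfies $(1-3s+4s^3)h(s)\ge1$ coefficientwise. As $1-3s+4s^3$ vanishes at $s=1/2$, the series $h(1/2)$ diverges. Hence $C/J$ and $U^+$ have exponential growth.
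\end{proof}

\subsection{The center}
Let $t=q^2$ have finite order $\ell\ge5$, and let $\ell'$ be the order of $t^2$. Put $a=(1+t)\rho/(t-t^{-1})^2$, and let $\chi$ be the monic polynomial of degree $\ell$ with $\chi(y+a/y)=y^\ell+(a/y)^\ell$. Central elements given by such Chebyshev polynomials are familiar from the Askey--Wilson algebra, see \cite{Huang}. Define
\[
N(u)=S(u)S(t^2u)\cdots S(t^{2\ell'-2}u),\qquad N_k=[u^{k\ell'}]\,N(u).
\]

\begin{thm}\label{thm:center}
The center of $\Bc$ is the polynomial ring in the elements $\zeta_{k\ell}$, $N_k$ and $\chi(b_n)$ for $k\in\N$, $n\in\Z$.
\end{thm}
\begin{proof}
\emph{Step 1: these elements are central.} For $R=y+a/y$ the polynomial $\fd(L,R)$ has the three distinct roots $L=t^iy+a/(t^iy)$, $i\in\{0,\pm1\}$. Hence $\fd(L,R)$ divides $\chi(L)-\chi(R)$. So $\chi(B_1)$ is central, and so is $\chi(b_n)=\tau^n\chi(B_1)$. Since $f(tu)=tf(u)$ and $\prod_{i=0}^{\ell'-1}g(t^{2i}w)=1$, we have $\prod_{i=0}^{\ell'-1}G(t^{2i}u,z)=1$. By \eqref{eq:R2} the series $N(u)$ is central.

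\emph{Step 2: two reductions.} Filter $\Bc$ by type. The leading term of $\chi(b_n)$ is $b_n^\ell$. The leading term of $N_k$ is $\ell'\eta\beta_{k\ell'}$ plus a polynomial in the $\beta_j$ with $j<k\ell'$, and $\ell'\eta\ne0$. Hence the listed elements generate a polynomial ring. Moreover, $\Bc$ is free over this ring on the ordered monomials which contain no $\beta_{k\ell'}$ and in which every $b_n$ has exponent less than $\ell$.

Suppose that a nonzero central element has coefficient $0$ at the basis vector $1$. The coefficient of a monomial of lowest degree in the $\zeta_{k\ell}$ is then such an element of $\Bb=\Bc/(\zeta_{k\ell}\mid k\in\N)$. It therefore suffices to show that the center of $\Bb$ is generated by the $\chi(b_n)$ and $N_k$.

Filter $\Bb$ by the number of letters $b_n$. The associated graded algebra is $\cS\otimes\cH$ as a vector space. Here $\cH=\K[\beta_1,\beta_2,\dots]$ is commutative, and $\cS$ is generated by the $b_n$ with the relations $\kappa(F)=0$. For $h\in\cH$ one has $hb_n=\sum_jb_{n+j}h^{(j)}$, where $h\mapsto h(z)=\sum_jh^{(j)}z^j$ is the homomorphism given by $S(u)\mapsto G(u,z)S(u)$, now with $f(u)=u$. It suffices to show that the center of $\cS\otimes\cH$ is generated by the $b_n^\ell$ and $N_k$.

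\emph{Step 3: separating the factors.} Let $y=\sum_ia_ih_i$ be central, where the $a_i\in\cS$ are linearly independent of degree $e$ and the $h_i\in\cH$ are linearly independent. Suppose that the largest exponent $j$ which occurs in some $h_i(z)$ is positive. Choose $n$ larger than all indices in the $a_i$. By \eqref{eq:kappa}, the terms of $yb_n$ which contain $b_{n+j}$ add up to $t^{-e}b_{n+j}\sum_ia_ih_i^{(j)}\ne0$. As $b_ny$ has no such terms, this is a contradiction. Negative exponents are excluded in the same way, by taking the smallest exponent and $n$ smaller than all indices. Thus $h_i(z)=h_i(1)=h_i$. The $h_i$ are therefore central, and so the $a_i$ are central in $\cS$.

\emph{Step 4: the center of $\cS$.} Consider a monomial of maximal type in a central element of $\cS$, and let $k_s$ be the exponent of $b_s$ in it. By \eqref{eq:basic}, commutation with $b_n$ forces $\sum_{s>n}k_s\equiv\sum_{s<n}k_s\pmod\ell$. Hence $k_n+k_{n+1}\equiv0$ for all $n$, and so $\ell$ divides every $k_n$. The elements $b_n^\ell$ are central in $\cS$ by Step 1. By induction on the type they generate the center of $\cS$.

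\emph{Step 5: the invariants in $\cH$.} Let $h(z)=h$. We may assume that $\K$ is algebraically closed. For large $M$, the element $h$ is a regular function on the commutative algebraic group $\mathbb G=1+u\K[u]/(u^{M+1})$ with coordinates $[u^j]S$. It is invariant under the closed subgroup $\mathbb G'$ generated by the $G(u,z)$, $z\in\K^\times$. The map $S\mapsto N$ is an endomorphism of $\mathbb G$ with values in the series in $u^{\ell'}$. The $N_k$ and the $\beta_j$ with $\ell'\nmid j$ are coordinates on $\mathbb G$. Hence the kernel is an affine space of dimension $\#\{j\le M\mid\ell'\nmid j\}$, and it contains $\mathbb G'$. The Lie algebra of $\mathbb G'$ contains the elements
\[
G^{-1}z\,\partial_zG=\sum_{j\le M}(t^j-t^{-j})(z^j+z^{-j})u^j\qquad(z\in\K^\times),
\]
whose span contains all $u^j$ with $\ell'\nmid j$. Thus $\mathbb G'$ is the whole kernel, and $h$ is a polynomial in the $N_k$.
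\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:gr}}\label{app}
The graded algebra of $\Bc$ is a quotient of $U^+$. For the converse we let $\Bc$ act on $U^+$ by multiplication operators plus skew derivations, as in the star product construction of \cite{KY}.

Put $\lambda=t/\eta$, $t_{ii}=t$, and $t_{ij}=t^{-1}$ for $i\ne j$. Consider the algebra with generators $x_0,x_1,\partial_0,\partial_1$ and relations
\[
\partial_ix_j=t_{ij}x_j\partial_i+\lambda\delta_{ij}.
\]
It has an antiautomorphism $*$ which exchanges $x_i$ and $\partial_i$, and it acts on $\K\langle x_0,x_1\rangle$ with $\partial_i1=0$. Fix $i\ne j$, and set $y_0=x_j$ and $y_{k+1}=x_iy_k-t^{k-1}y_kx_i$. Then $y_3$ is the Serre element. By induction,
\[
\partial_iy_k=t^{k-1}y_k\partial_i+\lambda a_ky_{k-1},\qquad a_0=0,\quad a_{k+1}=ta_k+1-t^{2k-2}.
\]
Thus $a_1=1-t^{-2}$, $a_2=t-t^{-1}$ and $a_3=0$. Moreover $\partial_jy_1=y_1\partial_j$. Hence $y_3$ commutes with $\partial_0$ and $\partial_1$ up to scalars, and the action descends to $U^+$. Applying $*$, we see that $y_3^*$ commutes with $x_0$ and $x_1$ up to scalars. As $y_3^*$ annihilates $1$, both $y_3$ and $y_3^*$ act as zero on $U^+$.

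Let $L,R$ be the multiplications by $x_i+\partial_i$. Then $(L-t^{k-1}R)y_k=y_{k+1}+\lambda a_ky_{k-1}$, and therefore
\begin{align*}
(L-tR)(L-R)(L-t^{-1}R)x_j&=y_3+\lambda a_2(L-t^{-1}R)x_j+\lambda a_1(L-tR)x_j\\
&=y_3+\lambda(t-t^{-1})(1+t^{-1})(L-R)x_j.
\end{align*}
Since $\lambda(t-t^{-1})=-t\rho$, this says $\fd(L,R)x_j=y_3$. The map $*$ fixes $x_i+\partial_i$, and $\fd(R,L)=-\fd(L,R)$. Hence $\fd(L,R)\partial_j=-y_3^*$. It follows that $B_i\mapsto x_i+\partial_i$ defines an action of $\Bc$ on $U^+$.

Finally, $B_{i_1}\cdots B_{i_k}\cdot1$ equals $x_{i_1}\cdots x_{i_k}$ plus terms of lower degree. Hence $\dim\cF^k\Bc$ is at least the dimension of the part of $U^+$ of degree at most $k$, and the lemma follows. \qed

\bigskip
\noindent{\bf Correction to the text.} The sentence in the introduction on ``the largest quotient on which $T_0$ and $T_1$ act'', the paragraph after Lemma \ref{lem:T0}, and the first sentence of Remark \ref{rem:quot} claim more than is proved here. For $\ell\in\{3,4\}$ we have not shown that $\Phi$, $T_0$ and $T_1$ act on $\Bh$, and these claims are withdrawn. What is proved is that $\Bh$ is the largest quotient of $\Bc$ on which $T_0\Phi$ acts, and that the basis and the relations of Theorems I and II hold for $\Bh$. No theorem, proposition, lemma or corollary of the paper uses the withdrawn claims.

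\end{document}
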